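\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\aut}{Aut}

\begin{document}
\title{Primitive permutation groups of rank $6$\\ are multiplicity-free}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every finite primitive permutation group of rank at most $6$ has a multiplicity-free permutation character. Equivalently, no primitive noncommutative association scheme of rank $6$ is Schurian. This settles the group case of the existence problem considered by Herman, Muzychuk and Xu. The bound is best possible, since $Sz(8){:}3$ has a primitive action of rank $7$ that is not multiplicity-free. The proof uses the classification of finite simple groups. Its main step shows that, in a counterexample of Lie type, the orbits of a point stabilizer on the building are governed by essentially one irreducible representation of the Weyl group.
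\end{abstract}

\smallskip
{\small \noindent {\it Key words:} Association schemes, primitive permutation groups, centralizer algebras, multiplicity-free characters.}

\section{Introduction}

Let $G$ be a transitive permutation group on a finite set $\Omega$. The orbits of $G$ on $\Omega\times\Omega$ are its {\it orbitals}, and their number is the {\it rank} of $G$. The orbitals form an association scheme, and schemes obtained in this way are called {\it Schurian}. The scheme is primitive exactly when $G$ is primitive. Its adjacency algebra is the centralizer algebra of the permutation representation. It is therefore commutative exactly when $G$ is {\it multiplicity-free}, which means that no irreducible character occurs more than once in the permutation character.

Schemes of rank at most $5$ are commutative, so rank $6$ is where the noncommutative theory begins. The imprimitive noncommutative schemes of this rank have been studied in \cite{HZ}, \cite{DF} and \cite{FZ}. Herman, Muzychuk and Xu \cite{HMX} described all noncommutative reality-based algebras of rank $6$ with a positive degree map, and found primitive integral table algebras among them. This raised the problem of whether a primitive algebra of this kind can belong to a scheme, and in particular to a permutation group. They reported that Munemasa had searched the primitive groups of degree less than $1600$ and shown that none gives such a scheme \cite[\S5]{HMX}. We solve the problem for groups of every degree.

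\begin{thm}\label{main}
Every finite primitive permutation group of rank at most $6$ is multiplicity-free. The least rank of a finite primitive group that is not multiplicity-free is $7$.
\end{thm}

The closest earlier work concerns the classification of primitive groups of small rank. Cuypers \cite{Cu} treated socles of Lie type up to rank $5$, where commutativity is automatic. Muzychuk and Spiga \cite{MS} treated alternating and sporadic socles. Our Section 3 overlaps with their work, but we give direct arguments. For groups of Lie type we compare the permutation character with the principal series and use divisibility of degrees by the characteristic. This idea comes from the work of Curtis, Kantor and Seitz \cite{CKS} and of Kantor and Liebler \cite{KaL} on ranks $2$ and $3$. The comparison of orbits on points and on lines is in the spirit of Cameron and Liebler \cite{CL}. The proof depends on the classification of finite simple groups, on published lists of maximal subgroups, factorizations and character degrees, and on Munemasa's result. It makes no assertion about non-Schurian schemes.

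In Section 2 we collect the character-theoretic conditions on a counterexample and reduce to almost simple groups. Section 3 excludes alternating and sporadic socles. In Section 4 we study the orbits of a point stabilizer on the building of a group of Lie type, and show that an associated quotient graph is a tree. Sections 5 and 6 apply this to classical and exceptional socles. Section 7 gives the example of rank $7$ and completes the proof.

\section{Character theory of Schurian schemes of rank $6$}

Suppose that the permutation character $\pi$ of a transitive group $G$ of rank at most $6$ is not multiplicity-free. The rank is the sum of the squares of the multiplicities. We cannot have $\pi=1+2\chi$, since $\chi$ would take the value $-1/2$ on an element without fixed points. So the rank is $6$ and
\begin{equation}\label{eq:pi}
\pi=1+\phi+2\chi,\qquad n:=|\Omega|=1+\phi(1)+2\chi(1),
\end{equation}
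for distinct nontrivial irreducible characters $\phi,\chi$ of $G$. The centralizer algebra is $A\cong\C\oplus\C\oplus M_2(\C)$.

{\it Until the end of Section 6 we assume that $G$ is primitive and satisfies \eqref{eq:pi}.} Let $H$ be a point stabilizer, let $T$ be the socle of $G$, and put $H_0=H\cap T$. Munemasa's result and the fact that each subdegree is at most $|H|$ give
\begin{equation}\label{eq:size}
1600\le n\le 1+5|H|.
\end{equation}
The centralizer algebra of a transitive subgroup contains $A$, so no such subgroup is multiplicity-free. In particular, none has rank at most $5$, and none has all its orbitals self-paired.

If one of $\phi,\chi$ has degree $d$, then the degree of the other is
\begin{equation}\label{eq:test}
(n-1-d)/2\qquad\mbox{or}\qquad n-1-2d,
\end{equation}
and so one of these numbers is a positive integer dividing $|G|$.

To find $d$ we use projective characters. For a prime $r$ dividing $|T|$, fix an $r$-modular system and let $\Pi_r$ be the ordinary character of the projective cover of the trivial $T$-module. It is invariant under $\aut(T)$, its degree is divisible by $r$, and it vanishes on elements of order $r$.

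\begin{lemma}\label{proj}
If $K\le T$ has order prime to $r$, then $\Pi_r$ is a summand of $1_K^T$. If $r\nmid|H_0|$, $G/T$ is cyclic, and $\Pi_r=1+\psi$ with $\psi$ irreducible, then $\phi$ or $\chi$ has degree $\psi(1)$.
\end{lemma}

\begin{proof}
The permutation module on $T/K$ is projective and maps onto the trivial module. Taking $K=H_0$, we see that $\phi$ or $\chi$ lies over $\psi$. As $\psi$ is $G$-invariant and $G/T$ is cyclic, every irreducible character over $\psi$ is an extension of $\psi$.
\end{proof}

\begin{proposition}\label{as}
The group $T$ is nonabelian simple.
\end{proposition}

\begin{proof}
We go through the other cases of the O'Nan--Scott theorem \cite{LPS88}. An abelian socle is transitive and multiplicity-free, so it is excluded.

Suppose that $G$ has diagonal type, with $T=S^k$. For $k=2$ the centralizer algebra of $T$ is the center of $\C S$, so $k\ge3$. The points are the tuples $(t_1,\dots,t_k)$ modulo the diagonal subgroup, and the multiset of orders of the $t_i^{-1}t_j$, $i<j$, is constant on each suborbit. Choose distinct odd primes $r,r'$ dividing $|S|$. Consider the identity tuple, the tuples $(x,1,\dots,1)$ with $x$ of order $2$, $r$ or $r'$, the tuples $(x,x^{-1},1,\dots,1)$ with $x$ of order $r$ or $r'$, and a tuple $(x,y,1,\dots,1)$ with $x,y$ distinct involutions. These give seven different multisets, a contradiction.

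In the remaining cases $G$ preserves a product structure $\Omega=\Delta^m$ with $m\ge2$. Then $A$ contains the adjacency algebra of the Hamming scheme, which is commutative of dimension $m+1$. Hence $m\le3$. This excludes twisted wreath products, where $m\ge6$. So $G\le K\wr S_m$ and $T=\mathrm{soc}(K)^m$, where $K$ is primitive on $\Delta$ of almost simple or diagonal type. Let $k$ be the rank of $K$. The rank of $K\wr S_m$ is $\binom{m+k-1}{m}$. If $k\ge3$, it follows that $(m,k)=(2,3)$ and that $G$ has the same orbitals as $K\wr S_2$, which is multiplicity-free. If $k=2$, then $\mathrm{soc}(K)$ is $2$-transitive, or is $L_2(8)$ of degree $28$ and rank $4$. In both cases $T$ is multiplicity-free.
\end{proof}

\section{Alternating and sporadic socles}

\begin{proposition}\label{alt}
The group $T$ is not alternating.
\end{proposition}

\begin{proof}
Let $T=A_m$. By \eqref{eq:size}, $m\ne6$, so $G\le S_m$. On $k$-subsets, and on partitions into two equal parts, all orbitals of $T$ are self-paired.

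Suppose that $\Omega$ consists of the partitions into $l\ge3$ parts of size $k$. The intersection matrix of two partitions, up to row and column permutations, is an invariant of their orbital. Every nonnegative integer matrix with line sums $k$ occurs. If $k=2$, then $l\ge6$ by \eqref{eq:size}, and the partitions of the integer $l$ give at least $11$ classes. If $k\ge3$, then $k\ge4$ or $l\ge4$. Consider the matrices $(k-2)I+P+Q$, where $P,Q$ are permutation matrices and $(P,Q)$ is one of
$$
(1,1),\quad (1,(12)),\quad (1,(123)),\quad ((12),(13)),\quad ((123),(132)).
$$
Add $(1,(12)(34))$ and $(1,(1234))$ if $l\ge4$, and add $((12),(12))$ and $((123),(123))$ if $l=3$. These seven matrices are distinguished by their entries and their indecomposable blocks.

So $H$ is primitive on $m$ letters. The list of large maximal subgroups in \cite{AB}, together with \eqref{eq:size}, leaves $H_0=M_m$ with $m=10,11,12$ and $n=2520$. For $m=11$ and $12$ the rank of $T$ is $5$ and $4$ \cite{At}. For $m=10$ all character degrees of $G$ are at most $768$, contrary to \eqref{eq:pi}.
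\end{proof}

\begin{proposition}\label{spor}
The group $T$ is neither sporadic nor the Tits group.
\end{proposition}

\begin{proof}
Here $|G:T|\le2$, and the maximal subgroups are listed in \cite{At} and \cite{Wi}. By \eqref{eq:pi}, $n\le1+3b(G)$, where $b(G)$ is the largest character degree of $G$. Discard the actions that violate this inequality or \eqref{eq:size}, those of rank at most $5$, and the multiplicity-free actions listed in \cite{BL}. Every remaining action appears in Table 1 or is one of the four treated after it.

\medskip
\centerline{\bf Table 1: Sporadic socles.}
{\small
$$
\begin{array}{l|l|l|l}
T & r & d & n\\ \hline
M_{23} & 23 & 22 & 1771\\
HS & 11 & 175 & 3850,\ 4125,\ 5775\\
HS & 7 & 1056 & 5600\\
McL & 11 & 252 & 15400,\ 22275\\
He & 17 & 1920 & 8330,\ 29155\\
Ru & 29 & 3276 & 188500\\
Suz & 13 & 5940 & 32760,\ 135135,\ 232960,\ 370656,\ 405405\\
Co_3 & 23 & 275 & 37950,\ 128800,\ 170775,\ 655776,\ 708400\\
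Co_2 & 23 & 275 & 476928,\ 1024650,\ 1619200,\ 3586275\\
Co_1 & 23 & 27300 & 46621575,\ 75348000,\ 688564800\\
Fi_{22} & 13 & 3080 & 142155,\ 694980,\ 1216215,\ 1647360,\\
 & & & 3648645,\ 5125120,\ 12812800\\
Fi_{22} & 11 & 13650 & 3592512,\ 15206400\\
Fi_{23} & 23 & 30888 & 55582605,\ 86316516,\ 148642560,\ 1252451200\\
Fi_{23} & 17 & 30888 & 195747435\\
Fi_{24}' & 29 & 57477 & 4860485028,\ 14081405184,\ 50177360142,\\
 & & & 125168046080,\ 258870277120\\
J_4 & 43 & 1776888 & 3980549947,\ 8474719242\\
\mathbb B & 47 & 96255 & 2613515747968125,\ 45784762417152000
\end{array}
$$}

In each row $r$ divides $n$ and $r^2\nmid|T|$, so $r\nmid|H_0|$. The Brauer tree \cite{HL} gives $\Pi_r=1+\psi$ with $\psi$ irreducible of degree $d$, so Lemma \ref{proj} applies. In no case is either number in \eqref{eq:test} an integer dividing $2|T|$.

In the four other cases $H_0$ is intransitive, by order considerations, in a second action of $G$. The two permutation characters of $T$ therefore share a nontrivial constituent.

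For $(T,H_0)=(Co_2,M_{23})$ we have $n=4147200$, and the action of degree $2300$ gives $d\in\{275,2024\}$. For the Tits group with $n=2304$ or $2925$, the action of degree $1755$ gives $d\in\{78,351,650,675\}$. Again \eqref{eq:test} fails.

Finally, for $(T,H_0)=(HN,U_3(8){:}3)$ we have $n=16500000$, and the action on the cosets of $A_{12}$ gives $d<1140000$. The other degree would lie between $7680000$ and $8250000$, or exceed $14000000$. Neither $HN$ nor $HN.2$ has such a character.
\end{proof}

\section{Orbits on buildings}

We may now assume that $T$ is of Lie type over $\F_q$, where $q=p^f$. Let $B$ be a Borel subgroup and $W$ the Weyl group of the $BN$-pair. The irreducible constituents $\psi_E$ of $1_B^T$ are indexed by the irreducible representations $E$ of $W$. For a parabolic subgroup $P_J$ we have
\begin{equation}\label{eq:par}
1_{P_J}^T=\sum_E(\dim E^{W_J})\,\psi_E
\end{equation}
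(see \cite[Chapter 10]{Ca}). We use the usual partitions and pairs of partitions as labels in classical types.

Let $G^+$ be the subgroup of $G$ that preserves types in the building, and put $H^+=H\cap G^+$. Then $|G:G^+|\le2$, unless $T=P\Omega_8^+(q)$ and $G$ involves triality. The groups $G^+$ and $T$ have the same orbitals on chambers. Hence each $\psi_E$ has an extension $\tilde\psi_E$ to $G^+$ such that \eqref{eq:par} holds for $G^+$ with $\tilde\psi_E$ in place of $\psi_E$. A maximal singular subspace of a polar space will be called a {\it generator}.

\begin{proposition}\label{parabolic}
The subgroup $H_0$ is not parabolic. Consequently $p$ divides $n$.
\end{proposition}

\begin{proof}
Suppose that $H_0=P_J$. Since $H$ is maximal, the nodes outside $J$ form one $G$-orbit. The following actions are distance-transitive, and so have self-paired orbitals: those in Lie rank one; those on the points or lines of a generalized polygon, or on its flags when $G$ contains a duality; those on Grassmannians; those on points or on a family of generators of a polar space; and those of $E_6(q)$ with Levi type $D_5$.

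In every other case $1_{W_J}^W$ has three nontrivial constituents, no two of which are conjugate under a diagram symmetry. For flags of dimensions $\{k,N-k\}$ in $\F_q^N$, $N\ge4$, take $(N-1,1)$, $(N-2,2)$ and $(N-2,1,1)$. If $P_J$ fixes a singular $k$-space in a polar space of rank $m$, with $2\le k<m$, take $(m-1;1)$, $((m-1,1);\emptyset)$ and $((m-2,1);1)$. Up to triality this covers all classical cases. For $W$ of type $F_4,E_6,E_7,E_8$, see the induction tables in \cite{Al}. This contradicts \eqref{eq:pi}.

The last assertion follows from Tits' lemma \cite[(1.6)]{Se} and the Borel--Tits theorem.
\end{proof}

We call $T$ {\it ordinary} if it has Lie rank at least $2$ and is not $Sp_{2m}(2)$, $G_2(3)$ or $F_4(2)$. If $T$ is ordinary, then $p$ divides $\psi_E(1)$ for every $E\ne1$ \cite[Theorem 6.8]{Ma}. Let $\E$ be the set of $E\ne1$ for which $\psi_E$ occurs in $\pi|_T$, and put $\Psi=\sum_{E\in\E}\psi_E$.

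\begin{lemma}\label{key}
Suppose that $T$ is ordinary. Then the following hold.
\begin{enumerate}
\item[$(i)$] The set $\E$ is empty or is a single $G$-orbit. If $a$ is the common multiplicity in $\pi|_T$ of the $\psi_E$ with $E\in\E$, then $H_0$ has $1+a\sum_{E\in\E}\dim E^{W_J}$ orbits on $T/P_J$.
\item[$(ii)$] If a prime $r$ divides $|T|$ but not $|H_0||B|$, then $\Pi_r=1+\Psi$.
\item[$(iii)$] Suppose that $H^+$ is intransitive on chambers. Then $H^+$ and $H_0$ have the same orbits on each $T/P_J$. One of $\phi,\chi$ restricts to $T$ as $\Psi$, or possibly as $2\Psi$ when $G/G^+\cong S_3$. If $|G:G^+|\le2$, then $a\le2$, with equality when $p=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $p\mid n$, the degrees of $\phi$ and $\chi$ are not both divisible by $p$. So at most one of them, say $\theta$, lies over some $\psi_E$ with $E\ne1$. Apply Clifford's theorem and \eqref{eq:par}.

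(ii) By Lemma \ref{proj}, $\Pi_r$ is a summand of both $\pi|_T$ and $1_B^T$. It is $G$-invariant, so $\Pi_r=1+c\Psi$ for a positive integer $c$. If $x$ has order $r$, then $c\Psi(x)=-1$. As $\Psi(x)$ is an algebraic integer, $c=1$.

(iii) The hypothesis implies that some $\tilde\psi_E$ with $E\ne1$ occurs in $\pi|_{G^+}$. Since $G$ permutes the $\tilde\psi_E$, we have $\theta|_{G^+}=e\sum_{E\in\E}\tilde\psi_E$. Here $e^2\le|G:G^+|$, and $e=1$ if $G/G^+$ is cyclic. Thus $\tilde\psi_E$ and $\psi_E$ have equal multiplicities in the respective restrictions of $\pi$, and the numbers of orbits agree. When $e=1$, the number $a$ is the multiplicity of $\theta$ in $\pi$. If $p=2$, then $n$ is even and $\phi(1)$ is odd, so $\theta=\chi$.
\end{proof}

Suppose that the building is a projective space, a polar space of rank at least $3$, or a generalized polygon. In a polygon either type may be called the points. In type $D_4$ without triality, we take as points a type fixed by $G$. The {\it orbit graph} has as vertices the $H_0$-orbits on points and on lines, and as edges the $H_0$-orbits on incident point-line pairs. It is connected and bipartite.

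\begin{lemma}\label{tree}
In this situation, suppose that $T$ is ordinary, $|G:G^+|\le2$, and $H^+$ is intransitive on points. Then the orbit graph is a tree. It has $a+1\le3$ point vertices and at most $3$ line vertices. For a projective space or a polar space of rank at least $3$, it has $a+1$ line vertices.
\end{lemma}

\begin{proof}
Some $\psi_E$ with $E\in\E$ occurs in the permutation character on points. For a projective space, $E$ is the reflection representation. For a polar space of rank $m\ge3$, it is the reflection representation $(m-1;1)$ or $((m-1,1);\emptyset)$. In these cases $\E=\{E\}$, and the subgroups $W_J$ for a point, a line and a point-line pair have fixed spaces of dimensions $1$, $1$ and $2$ on $E$. By Lemma \ref{key} there are $2a+2$ vertices and $2a+1$ edges.

For a polygon, $E$ is neither the trivial nor the sign representation of the dihedral group $W$. So $\dim E$ is the sum of the dimensions of the fixed spaces of the two simple reflections. Again there is one more vertex than there are edges. For each simple reflection these dimensions, summed over $\E$, total at most $1$.
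\end{proof}

We end this section by removing some individual cases.

\begin{lemma}\label{small}
The pair $(T,n)$ does not appear in Table 2.
\end{lemma}

\centerline{\bf Table 2: Some socles of Lie type.}
{\small
$$
\begin{array}{l|l|l|l}
T & r & d & n\\ \hline
PSp_4(5) & 13 & 90 & 4875\\
U_4(3) & 7 & 90 & 2835,\ 4536,\ 8505\\
PSp_6(3) & 5 & 819 & 155520\\
Sp_6(4) & 17 & 4368 & 5222400\\
\Omega_7(3) & 13 & 168 & 3159,\ 12636,\ 28431\\
Sp_8(2) & 17 & 135 & 13056\\
Sp_8(2) & 7 & 510 & 24192\\
P\Omega_8^+(3) & 13 & 9450 & 28431,\ 3838185\\
F_4(2) & 17 & 22932 & 3168256,\ 5222400,\ 92123136
\end{array}
$$}

\begin{proof}
In each row $r\nmid|H||B|$, so $H^+$ is intransitive on chambers. The Brauer trees (\cite{FS}, \cite{Ge}) give $\Pi_r=1+\psi$ with $\psi$ irreducible of degree $d$. Use Lemma \ref{key} for $U_4(3)$ and $P\Omega_8^+(3)$, and Lemma \ref{proj} for the other groups. It follows that $\phi$ or $\chi$ has degree $d$, or possibly $2d$ for $P\Omega_8^+(3)$. None of the resulting numbers \eqref{eq:test} is a positive integer dividing $|\aut(T)|$.
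\end{proof}

\section{Classical socles}

We write $N$ for the dimension of the natural module. We begin with some actions that will occur repeatedly.

\begin{lemma}\label{paired}
The subgroup $H_0$ is none of the following.
\begin{enumerate}
\item[$(i)$] The stabilizer of a nonsingular point, where $T$ is unitary with $N\ge3$ or orthogonal with $N\ge5$.
\item[$(ii)$] $O_N^\pm(q)$ in $Sp_N(q)$, with $q$ even.
\item[$(iii)$] $G_2(q)$ in $\Omega_7(q)$ or $Sp_6(q)$, or $SU_3(q).2$ in $G_2(q)$.
\item[$(iv)$] The stabilizer of an anisotropic $2$-space, where $T$ is orthogonal with $N\ge5$ and $q\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i)--(iii) we show that all orbitals of $T$ are self-paired.

(i) Represent two points by vectors $u,v$ of equal norm. Put $\lambda=(u,v)/(v,u)$, or $\lambda=1$ if $(u,v)=0$. By Witt's theorem, the map $u\mapsto\lambda v$, $v\mapsto u$ extends to an isometry. The space $\langle u,v\rangle^\perp$ contains a nonsingular vector, and in the orthogonal case with $q$ odd it contains a nondegenerate $2$-space. So we can correct the determinant, spinor norm or Dickson invariant by isometries fixing $u$ and $v$.

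(ii) Two quadratic forms $Q$ and $Q+(\,\cdot\,,v)^2$ have the same type exactly when $\lambda^2Q(v)+\lambda=1$ has a solution. They are then interchanged by the transvection $x\mapsto x+\lambda(x,v)v$.

(iii) These actions are restrictions of the actions of $P\Omega_8^+(q)$ on nonsingular points and of $\Omega_7(q)$ on hyperplanes of minus type (see \cite{LPS2cl}). The suborbits do not split. Indeed, $G_2(q)$ is transitive on the nonscalar octonions of given trace and norm, and $SU_3(q)$ is transitive on the nonzero vectors of given norm in its natural module. Now use (i) and (ii).

(iv) Here $G$ acts by semisimilarities on the anisotropic $2$-spaces. Identify two of them, $U$ and $U'$, isometrically with $\F_{q^2}$ and its norm form. The orthogonal projection $U'\to U$ has the form $x\mapsto\alpha x+\beta x^q$. The unordered pair $\{\alpha^{q+1},\beta^{q+1}\}$ is independent of the identifications and is preserved by similarities. So, up to $\aut(\F_q)$, it is an invariant of the orbital.

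Every pair occurs: give $U\oplus U'$ the form with the prescribed projection, factor out its singular radical, and embed the result in the natural module. The pair $\{0,1\}$ occurs for $U'=U$. It also occurs for the graph of a nonzero linear map from $U$ to a singular $1$-space of $U^\perp$. The number of $\aut(\F_q)$-orbits on pairs is $6$ for $q=3$, is $7$ for $q=4$, and is at least $q(q+1)/(2f)\ge12$ for $q\ge5$. Thus $G$ has rank at least $7$.
\end{proof}

From now on $r_i$ denotes a prime modulo which $p$ has multiplicative order $if$. By Zsigmondy's theorem it exists in every case where we use it.

\begin{lemma}\label{twospecial}
The group $T$ is not $Sp_{2m}(2)$, and $|G:G^+|\le2$.
\end{lemma}

\begin{proof}
Suppose that $T=Sp_{2m}(2)$. Then $G=T$, and $m\ge4$ by \eqref{eq:size}. The sum of the $t=2^{2m}-1$ transvections acts on $\C\Omega$ as a nonnegative symmetric matrix with at most three eigenvalues. Since the transvections generate $T$, every point is the image of a given point under a product of at most two of them. A product of two distinct transvections has at least two such factorizations, so
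$$
n\le1+t+t(t-1)/2<2^{4m-1}.
$$
A maximal subgroup is geometric, is an alternating or symmetric group on its deleted permutation module, or has order less than $2^{6m}$ \cite{Li}. Comparing orders (\cite{KL}, and \cite{At} for $m=4$), we find that $H$ is $O_{2m}^\pm(2)$ or $Sp_2(2)\times Sp_{2m-2}(2)$, or that $m=4$ and $H$ is $S_{10}$ or $Sp_4(4).2$. The first action is $2$-transitive, and the last two are in Table 2. The second has rank $5$. Indeed, the orbital of two nondegenerate $2$-spaces is determined by the rank $0$, $1$ or $2$ of the pairing between them and, when that rank is $2$, by the dimension of their intersection.

Now suppose that $T=P\Omega_8^+(q)$ and $G$ involves triality. If $r_4$ divides $|H_0|$, then Kleidman's list \cite{Kl} and \eqref{eq:size} leave only $q=3$ and $H_0=\Omega_8^+(2)$, which is in Table 2. So $r_4\nmid|H_0|$, and $H_0$ is intransitive on singular points. The nontrivial constituents on points have degrees $q(q^2+1)^2$ and $q^2(q^4+q^2+1)$. Triality fixes the first and moves the second. Hence $\Psi(1)\equiv0$ or $-3\pmod{r_4}$, whereas Lemma \ref{key}(ii) gives $\Psi(1)\equiv-1$.
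\end{proof}

The next lemma is the main geometric step. It uses the theorem of Ball, Blokhuis and Mazzocca \cite{BBM}: if $s$ is odd and a nonempty subset of $PG(2,s)$ meets every line in $0$ or $c$ points, then $c\in\{1,s,s+1\}$.

\begin{lemma}\label{arcs}
If $T=L_N(q)$ with $N\ge3$, then $H^+$ is transitive on points. If $T$ acts on a polar space of rank $m\ge3$, then $H^+$ is transitive on points or on each $T$-orbit of generators.
\end{lemma}

\begin{proof}
Suppose that $H^+$ is intransitive on points, and let the lines have $s+1$ points. By Lemma \ref{tree}, the degrees of the $a+1$ point vertices of the orbit graph sum to $2a+1$. So some point orbit $X$ has degree $1$. The lines meeting $X$, which we call secants, form a single orbit. Each contains the same number $c$ of points of $X$, and $c\le s$ because the geometry is connected.

Here $\E=\{E\}$, so the characteristic function of $X$ is a constant plus an eigenvector of the collinearity matrix. Hence all points outside $X$ are collinear with equally many points of $X$, and this number is positive. Thus a secant meets every point orbit. Since the orbit graph is a tree, every other line is contained in a single point orbit.

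Take a singular plane through a secant. It meets $X$ in $1+(c-1)(s+1)$ points. Each of its other points therefore lies on $s+1-s/c$ secants of the plane, and on $s/c\ge1$ lines of the plane that miss $X$. Any two such lines meet, so all points of the plane outside $X$ lie in one orbit. It follows that $a=1$. By Lemma \ref{key}(iii), $p$ is odd, and so $c=1$ or $c=s$.

In a projective space, $X$ is now a point or the complement of a hyperplane. As $H^+$ has only two point orbits, it fixes exactly one proper nonzero subspace, of dimension $1$ or $N-1$. Since $H$ normalizes $H^+$, it contains no duality and fixes this subspace. This contradicts Proposition \ref{parabolic}.

In a polar space with $c=s$, the complement of $X$ is a geometric hyperplane. As $p$ is odd and $m\ge3$, it is the section by a hyperplane $z^\perp$ of the natural module \cite{CS}. It is the only orbit of $H^+$ containing lines, so $H$ fixes $z$. This contradicts Proposition \ref{parabolic} or Lemma \ref{paired}(i).

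Hence $c=1$. No two points of $X$ are collinear, so the eigenvalue belonging to $E$ is negative. The reflection representation has eigenvalue $s^{m-1}-1$. Therefore $E=((m-1,1);\emptyset)$, which has no nonzero vector fixed by the subgroup $S_m$ belonging to a generator. Lemma \ref{key}(i) completes the proof.
\end{proof}

\begin{proposition}\label{high}
The group $T$ is neither $L_N(q)$ with $N\ge3$ nor a classical group of Lie rank at least $3$.
\end{proposition}

\begin{proof}
The subgroups with the transitivity in Lemma \ref{arcs} are known (\cite[Tables 1--4]{LPS90}; see also \cite{GGP}). Up to automorphisms of $T$, those maximal subgroups that satisfy \eqref{eq:size} and are not covered by Lemmas \ref{paired} and \ref{twospecial} are among the following.
\begin{enumerate}
\item[(a)] Type $Sp_N(q)$ or $GL_{N/2}(q^2)$ in $L_N(q)$, with $N\ge6$.
\item[(b)] Type $Sp_{N/2}(q^2)$ in $PSp_N(q)$ with $N\ge8$, or type $GU_{N/2}(q)$ in $P\Omega_N^\pm(q)$ with $N\ge10$.
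\item[(c)] $A_{12}$ in $\Omega_{10}^-(2)$.
\item[(d)] $L_2(q^3).3$ in $PSp_6(q)$ with $q=3,4$; $Sp_6(2)$, $S_9$ or $2^6.A_7$ in $\Omega_7(3)$; $\Omega_8^+(2)$ or $2^6.A_8$ in $P\Omega_8^+(3)$.
\end{enumerate}
Here we have used $L_4(q)\cong P\Omega_6^+(q)$ and triality to bring the case $N=4$ of (a) and the orthogonal case $N=8$ of (b) under Lemma \ref{paired}. The actions in (d) are in Table 2.

In (a), $H_0$ has one orbit on points and two on lines. So $\E=\{(N-2,2)\}$ and $a=1$. By Lemma \ref{key}(i) there are four orbits on flags $L\subset U$ with $\dim L=2$ and $\dim U=4$. We exhibit five. In the symplectic case, if $U$ is nondegenerate then $L$ may or may not be totally isotropic. If $U$ has a $2$-dimensional radical $R$, then $\dim(L\cap R)$ may be $0$, $1$ or $2$. In the other case, if $U$ is an $\F_{q^2}$-subspace then $L$ may or may not be one. If the largest $\F_{q^2}$-subspace $R$ of $U$ has $\F_q$-dimension $2$, then again $\dim(L\cap R)$ may be $0$, $1$ or $2$.

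In (b), choose $\omega\in\F_{q^2}\setminus\F_q$. There are three kinds of singular lines, and each kind is $H_0$-invariant: those that are $\F_{q^2}$-subspaces, those whose $\F_{q^2}$-span is a totally singular $4$-space, and those on which the form $(\omega u,v)$ is nonzero. Let $F$ be the $3$-dimensional space spanned by their characteristic functions. The permutation character on lines is multiplicity-free, and its constituents are $G$-invariant. By Lemma \ref{key}(i), $F$ lies in the sum of the constants and one irreducible $T$-submodule. So the $T$-equivariant map that sums a function over the lines of each generator has rank $1$ or $3$ on $F$.

On a generator $M$, the form $(\omega u,v)$ is alternating. By the maximality of $M$, its radical is the largest $\F_{q^2}$-subspace $R$ of $M$. The numbers of lines of the first and third kinds in $M$ are therefore
$$
\frac{|R|-1}{q^2-1}\qquad\mbox{and}\qquad
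\frac{(|M|-|R|)(|M|-|M|/q)}{|GL_2(q)|}.
$$
Both are affine functions of $|R|$. Some generators are $\F_{q^2}$-subspaces and some are not, so $|R|$ is not constant. The map has rank $2$ on $F$, a contradiction.

In (c), the singular points are the $4$-subsets of a $12$-set. Two of them span a singular line when they meet in $0$ or $2$ elements. So $H_0$ and $H^+$ have two orbits on lines. But $p=2$, so Lemma \ref{key} makes this number odd.
\end{proof}

\begin{proposition}\label{classical}
The group $T$ is not classical.
\end{proposition}

\begin{proof}
It remains to consider $L_2(q)$, $U_3(q)$, $U_4(q)$, $U_5(q)$ and $PSp_4(q)$. We take the lists of maximal subgroups in \cite{BHR} and remove those excluded by \eqref{eq:size}, Proposition \ref{parabolic}, and Lemmas \ref{small} and \ref{paired}.

For $L_2(q)$, this leaves the dihedral subgroups with $q\ge59$, and $PGL_2(q_0)$ with $q=q_0^2$ and $q_0\ge16$. In the dihedral case, $\Omega$ consists of the rational pairs or the conjugate pairs of points on the projective line. The cross-ratio of two pairs takes every value in $\F_q\setminus\{0,1\}$, and is an invariant up to inversion and $\aut(\F_q)$. So there are at least $(q-2)/(2f)>5$ nontrivial orbitals. In the subfield case, $T\cong\Omega_4^-(q_0)$ acts on an orbit of nonsingular points. On pairs of distinct points, $(u,v)^2/(Q(u)Q(v))$ takes every square value in $\F_{q_0}$, including $0$. These values form at least six orbits under $\aut(\F_{q_0})$, so again the rank exceeds $6$.

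For $U_3(q)$, only $q=5$ with $n=1750$ remains. Here the character degrees of $G$ are at most $288$, contrary to \eqref{eq:pi}.

For $U_4(q)\cong P\Omega_6^-(q)$, there remains the stabilizer of a pair of noncollinear singular points of the quadric. Besides this pair, there are points collinear with both, with one, and with neither. For $U_5(q)$, there remains the stabilizer of a nondegenerate $2$-space $U$. A singular point may lie in $U$, lie in $U^\perp$, have two nonzero singular components, or have two nonsingular components. In both cases there are at least four point orbits, contrary to Lemma \ref{tree}.

For $PSp_4(q)$, there remain $Sz(q)$ and the subfield subgroup with $q=q_0^2$. The Suzuki group has two orbits on points, both invariant under $H^+$. This contradicts Lemma \ref{key}, since $p=2$.

The subfield subgroup fixes a Baer subgeometry $\Delta$. Let $X_0$ be the set of its points and $Y_0$ the set of its totally isotropic lines. Let $X_1$ consist of the other points on lines of $Y_0$, and $Y_1$ of the other totally isotropic lines through points of $X_0$. Let $X_2$ and $Y_2$ consist of the remaining points and totally isotropic lines. By Lemma \ref{tree}, these six sets are the orbits. For a point $x\notin\Delta$, the set $x^\perp\cap\Delta$ is a Baer subline. So a point of $X_1$ lies on $q$ lines of $Y_2$, and a point of $X_2$ lies on $q_0+1$ lines of $Y_1$ and $q-q_0$ lines of $Y_2$. The orbit graph thus contains the cycle
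\begin{equation}\label{eq:cycle}
X_0,\ Y_0,\ X_1,\ Y_2,\ X_2,\ Y_1,
\end{equation}
contrary to Lemma \ref{tree}.
\end{proof}

\section{Exceptional socles}

By \eqref{eq:size} we have $|H|^3\ge|G|$. The nonparabolic maximal subgroups with this property are listed in \cite[Theorem 1.6]{ABD} (see also \cite{AB}). None of those in ${}^2B_2(q)$, ${}^2G_2(q)$ or ${}^2F_4(q)$, $q\ge8$, satisfies \eqref{eq:size}. For the other groups, the subgroups satisfying \eqref{eq:size} are among those treated below.

\begin{proposition}\label{hexagon}
The group $T$ is neither $G_2(q)$ nor ${}^3D_4(q)$.
\end{proposition}

\begin{proof}
For $G_2(3)$ we have $n\in\{2808,3159,3888\}$, and \eqref{eq:pi} has no solution in character degrees of $G_2(3)$ or $G_2(3).2$ \cite{At}. So $T$ is ordinary. After Lemma \ref{paired}(iii), there are three cases.

First let $H_0$ be a subfield subgroup over $\F_{\sqrt q}$. Then $H^+$ fixes a subhexagon $\Delta$, and every element of $\Delta$ is incident with an element outside $\Delta$. A path of length at most $5$ between elements of $\Delta$ lies in $\Delta$. Hence there are points at each of the distances $0,1,2,3$ from $\Delta$ in the incidence graph. This contradicts Lemma \ref{tree}.

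Next let $H_0={}^2G_2(q)$. Take $X_0$ and $Y_0$ to be the absolute points and lines of the polarity, and define $X_1,X_2,Y_1,Y_2$ as in the preceding proof. By Lemma \ref{tree} these are the orbits. Since $X_0$ is an ovoid and $Y_0$ is a spread, every point outside $X_0$ is collinear with exactly one point of $X_0$ and lies on $q$ lines of $Y_2$. We obtain the cycle \eqref{eq:cycle} again.

Finally let $H_0$ be $SL_3(q).2$ in $G_2(q)$, or $G_2(q)$ in ${}^3D_4(q)$. Then $G=G^+$, and $H_0$ fixes a subhexagon $\Delta$ of order $(s_0,q)$ in a hexagon of order $(s,q)$, where $(s_0,s)=(1,q)$ or $(q,q^3)$. The number of lines of the hexagon is $1+(s-s_0)q$ times that of $\Delta$. So every line outside $\Delta$ meets exactly one line of $\Delta$, and does so in a point outside $\Delta$.

Give the value $s-s_0$ to the points of $\Delta$, the value $-(s_0+1)$ to the other points on its lines, and the value $(s_0+1)/s$ to all remaining points. This $H_0$-invariant function has sum zero on every line. The functions with that property afford a single character $\psi_E$, which does not occur in the permutation character on lines. Thus $\E=\{E\}$, and Lemma \ref{key}(i) makes $H_0$ transitive on lines. This is false.
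\end{proof}

\begin{proposition}\label{exceptional}
The group $T$ is not $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ or $E_8(q)$.
\end{proposition}

\begin{proof}
The action of $F_4(q)$ on the cosets of $B_4(q)$ is multiplicity-free, by Lawther \cite{La}. For even $q$ this also covers $C_4(q)$, by a graph automorphism. The other possibilities are in Table 3. There $T_1$ is a one-dimensional torus, and $\Phi_i$ is the $i$-th cyclotomic polynomial evaluated at $q$.

\medskip
\centerline{\bf Table 3: Exceptional socles of Lie rank at least $4$.}
{\small
$$
\begin{array}{l|l|r|l|r}
T & \mbox{type of }H_0 & i & \psi(1) & j\\ \hline
F_4 & D_4,\ F_4(\sqrt q) & 8 & q^2\Phi_3^2\Phi_6^2\Phi_{12} & 12\\
 & {}^3D_4 & 8 & q^2\Phi_3^2\Phi_6^2\Phi_{12} & 4\\
 & {}^2F_4 & 8 & q^2\Phi_3^2\Phi_6^2\Phi_{12} & 3\\ \hline
E_6 & F_4 & 9 & q^2\Phi_4\Phi_5\Phi_8\Phi_{12} & 5\\
 & A_1A_5,\ C_4,\ D_5T_1 & 9 & q^2\Phi_4\Phi_5\Phi_8\Phi_{12} & 12\\
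 & E_6(\sqrt q),\ {}^2E_6(\sqrt q) & 12 & q\Phi_8\Phi_9 & 8\\ \hline
{}^2E_6 & F_4 & 18 & q^2\Phi_4\Phi_8\Phi_{10}\Phi_{12} & 10\\
 & A_1\,{}^2A_5,\ C_4,\ {}^2D_5T_1 & 18 & q^2\Phi_4\Phi_8\Phi_{10}\Phi_{12} & 12\\
 & Fi_{22}\ (q=2) & 18 & q^2\Phi_4\Phi_8\Phi_{10}\Phi_{12} & 8\\ \hline
E_7 & E_6T_1,\ A_1D_6,\ E_7(\sqrt q) & 14 & q^2\Phi_3^2\Phi_6^2\Phi_9\Phi_{12}\Phi_{18} & 18\\
 & {}^2E_6T_1 & 14 & q^2\Phi_3^2\Phi_6^2\Phi_9\Phi_{12}\Phi_{18} & 9\\ \hline
E_8 & A_1E_7,\ D_8,\ E_8(\sqrt q) & 30 & q\Phi_4^2\Phi_8\Phi_{12}\Phi_{20}\Phi_{24} & 24
\end{array}
$$}

For the five types of $T$, let $P$ be a parabolic subgroup with Levi type $C_3$, $D_5$, ${}^2A_5$, $E_6$ and $E_7$, respectively. Then $r_i\nmid|P|$, so $\Pi_{r_i}$ is a summand of the multiplicity-free character $1_P^T$. By the degrees in \cite[\S13.9]{Ca}, exactly one nontrivial constituent $\psi$ of $1_P^T$ does not have $r_i$-defect zero. Its degree is shown in the table. Hence $\Pi_{r_i}=1+\psi$.

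In each row, neither $r_i$ nor $r_j$ divides $|H_0||B|$. If $T\ne F_4(2)$, then Lemma \ref{key}(ii) gives $\Pi_{r_j}=\Pi_{r_i}$, and so $\psi(1)\equiv-1\pmod{r_j}$. But $\psi(1)\equiv-3\pmod{r_j}$ in the row for ${}^3D_4$, and $r_j$ divides $\psi(1)$ in every other row. This is a contradiction. For $F_4(2)$, the three subgroups in Table 3 have the indices listed in Table 2.
\end{proof}

\section{Rank $7$ and the proof of the main theorem}

The action in the following example is known; see, for instance, \cite{FKM}.

\begin{example}\label{suzuki}{\rm
The group $Sz(8)$ acts primitively on the $560$ cosets of $13{:}4$. This subgroup has $12$ elements of order $13$, $13$ involutions and $26$ elements of order $4$. The character table \cite{At} then gives the permutation character
$$
1+64+(35_a+35_b+35_c)+2(65_a+65_b+65_c),
$$
where characters are named by their degrees. The field automorphism permutes each of the two triples cyclically. So the permutation character of $Sz(8){:}3$ is $1+64+105+2\cdot195$. This primitive group has rank $7$ and is not multiplicity-free.
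}\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
A primitive group of rank at most $6$ that is not multiplicity-free satisfies \eqref{eq:pi}. Its socle is nonabelian simple by Proposition \ref{as}. Propositions \ref{alt}, \ref{spor}, \ref{classical}, \ref{hexagon} and \ref{exceptional}, with the first paragraph of Section 6, exclude every such socle. Example \ref{suzuki} gives the second assertion.
\end{proof}

\begin{corollary}
Every noncommutative Schurian association scheme of rank $6$ has a nontrivial proper closed subset. In particular, no primitive noncommutative table algebra of rank $6$ is the algebra of orbitals of a finite transitive permutation group.
\end{corollary}

The structure theory for imprimitive schemes in \cite{HZ} and \cite{FZ} therefore applies to every transitive group of rank $6$ with a noncommutative centralizer algebra.

\end{document}
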